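\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A local Serrin theorem on Riemannian manifolds}
\author{Claude}
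\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $(\M,g)$ be a Riemannian manifold of dimension $N\ge2$ with scalar curvature $S$. We study the domains $\Om$ in which the problem
\[
-\Delta u=f(u),\quad u>0\quad\text{in }\Om,\qquad u=0,\quad|\n u|=c\quad\text{on }\de\Om
\]
has a solution. We prove that $|\n S|\le C\diam\Om$ on $\Om$, with a locally uniform constant that depends neither on $f$ nor on $c$. Such domains can therefore shrink only to critical points of $S$, whatever their shape, topology or regularity. For $f=1$ we classify them near a non-degenerate local maximum of $S$: they are exactly the perturbed geodesic balls found by Fall and Minlend. Both results come from a monotonicity formula along the level sets of $u$, valid in every compact set that carries a strictly convex function.

\bigskip
\noindent 2020 {\it Mathematics Subject Classification.} 35N25, 58J05, 58J32, 53C21.\\
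{\it Keywords.} Over-determined problem, scalar curvature, monotonicity formula, bubbling, uniqueness.

\section{Introduction}

Let $(\M,g)$ be a smooth connected Riemannian manifold of dimension $N\ge2$, and let $S$ be its scalar curvature. We ask which relatively compact open sets $\Om\subset\M$ carry a solution of
\begin{equation}\label{eq:gen}
\begin{cases}
-\Delta u=f(u),\quad u>0&\text{ in }\Om\\
u=0&\text{ on }\de\Om\\
|\n u|=c&\text{ on }\de\Om.
\end{cases}
\end{equation}
Here $f:[0,\infty)\to\R$ is any continuous function and $c\ge0$ is any constant. The set $\Om$ is nonempty, and no regularity of $\de\Om$ is assumed. A solution is a function $u\in C^2(\Om)$, and the boundary conditions mean that $u(x)\to0$ and $|\n u(x)|\to c$ as $x\to\de\Om$. The model case is Serrin's problem for the torsion function on a smooth domain with outer unit normal $\nu$,
\begin{equation}\label{eq:tor}
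\begin{cases}
-\Delta u=1&\text{ in }\Om\\
u=0&\text{ on }\de\Om\\
g(\n u,\nu)=-\frac{\e}{N}&\text{ on }\de\Om,
\end{cases}
\end{equation}
which describes the critical points of the torsional rigidity at fixed volume. The choice $f(u)=\lambda u$ gives the extremal domains for the first Dirichlet eigenvalue $\lambda_1$.

In $\R^N$, Serrin \cite{Serrin} adapted the moving planes of Alexandrov to show that \eqref{eq:tor} is solvable only in balls of radius $\e$. His method covers Lipschitz nonlinearities and extends to hyperbolic space and the hemisphere \cite{KP}. Weinberger \cite{Wein} gave a second proof for \eqref{eq:tor}, by a $P$-function and the Pohozaev identity. It has been carried over to manifolds with $\Ric\ge(N-1)kg$ and a conformal vector field, for $f(u)=1+Nku$; see \cite{CV,FR,AF}. A general metric has neither reflections nor conformal vector fields, even locally.

For general metrics the known results are mostly existence theorems, modelled on the constant mean curvature (CMC) spheres of Ye \cite{Ye} and Pacard--Xu \cite{PX}. Pacard and Sicbaldi \cite{PS} and Delay and Sicbaldi \cite{DS} perturbed small geodesic balls into extremal domains for $\lambda_1$, and other nonlinearities are treated in \cite{DEP}. Fall and Minlend \cite{FM} solved \eqref{eq:tor} in this way. Around each non-degenerate critical point $p_0$ of $S$ they obtained domains $\Om_\e$, $0<\e<\e_0$, close to the geodesic balls $B_\e(p_0)$, whose boundaries foliate a punctured neighborhood of $p_0$.

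A Riemannian version of Serrin's theorem should say whether these are all the small solutions. Fall and Minlend proved a first converse \cite[Theorem 1.3]{FM}: if solutions of \eqref{eq:tor} live in $B_{\e+o(\e)}(p_0)$ and are uniformly bounded in $C^2$, then $\n S(p_0)=0$. Their hypotheses force the domain to be close to a single ball, and they expected that the first one could be weakened. The results of Sun \cite{Sun} for curves and of Laurain \cite{Laurain} for CMC spheres in dimension three point in the same direction. The obstacle is bubbling. Almost solutions of the Euclidean problem may resemble a union of tangent balls \cite{BNST}, and a domain of diameter $\delta\gg\e$ has room for unboundedly many of them.

Our first result holds for all nonlinearities at once and requires no smallness.

\begin{Theorem}\label{th:main}
Let $K\subset\M$ be compact and let $\varphi$ be a smooth function near $K$ with $\n^2\varphi>0$ on $K$. There is a constant $C$, depending only on $g$, $K$ and $\varphi$, with the following property. Let $\ov\Om\subset K$, let $u$ solve \eqref{eq:gen} for some $f$ and $c$, and put
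\[
m=\sup_\Om g(\n S,\n\varphi),\qquad\lambda=\lambda_1(\Om).
\]
Then
\begin{equation}\label{eq:main1}
m\ge-\frac{C}{\lambda}
\end{equation}
and
\begin{equation}\label{eq:main2}
\int_\Om\bigl(m-g(\n S,\n\varphi)\bigr)^{1/2}u^2\le\frac C\lambda\Bigl(m+\frac C\lambda\Bigr)^{1/2}\int_\Om|\n u|^2 .
\end{equation}
\end{Theorem}

Thus a compact set on which $g(\n S,\n\varphi)<0$ contains no solution with $\lambda_1(\Om)$ large. In particular it contains none of small volume, whatever its diameter. Strictly convex functions with prescribed gradient exist near every point, and we obtain the converse to the constructions above without any a priori hypothesis.

\begin{Theorem}\label{th:crit}
For every compact set $K\subset\M$ there is a constant $C$ such that, whenever $\ov\Om\subset K$ and \eqref{eq:gen} is solvable in $\Om$ for some $f$ and $c$,
\[
\sup_\Om|\n S|\le C\diam\Om .
\]
In particular, if $\n S(p_0)\ne0$, then $p_0$ has a neighborhood in which \eqref{eq:gen} has no solution for any $\Om$, $f$ and $c$.
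\end{Theorem}

At a maximum of the scalar curvature we get the full analogue of Serrin's theorem. Domains are understood to be connected.

\begin{Theorem}\label{th:uniq}
Let $p_0$ be a non-degenerate local maximum of $S$. There is $\delta>0$ such that, if $\Om\subset B_\delta(p_0)$ is a smooth domain in which \eqref{eq:tor} is solvable for some $\e>0$, then $\Om=\Om_\e$.
\end{Theorem}

This follows from a statement in the large.

\begin{Theorem}\label{th:glob}
Let $K$ and $\varphi$ be as in Theorem \ref{th:main}, and let $p_0$ be a non-degenerate local maximum of $S$ in the interior of $K$. Assume that for some $\gamma>0$
\begin{equation}\label{eq:conf}
g(\n S,\n\varphi)\le-\gamma\dist(\cdot,p_0)^2\qquad\text{on }K.
\end{equation}
Then, for all small $\e$, the only smooth domain $\Om\subset K$ in which \eqref{eq:tor} is solvable is $\Om_\e$.
\end{Theorem}

For example, let $\M$ be a Cartan--Hadamard manifold whose scalar curvature has a non-degenerate maximum at $p_0$ and a negative radial derivative elsewhere. Theorem \ref{th:glob} then applies to every closed ball centered at $p_0$, with $\varphi=\frac12\dist(\cdot,p_0)^2$.

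\begin{Remark}
We do not claim uniqueness at the other non-degenerate critical points, and we expect it to fail there. Proposition \ref{prop:bubble} leaves room for chains of balls along the directions in which $\n^2S>0$. Chains of CMC spheres balanced by the scalar curvature were constructed by Butscher and Mazzeo \cite{BM}. Note also that no function is strictly convex along a closed minimal submanifold of positive dimension. So Theorem \ref{th:main} does not conflict with the concentration along such submanifolds proposed in \cite{FM}.
\end{Remark}

Let us describe the proofs. Suppose first that $\M=\R^N$. For a regular value $t$ of $u$, let $U_t$ solve $-\Delta U_t=N$ in $E_t=\{u>t\}$ with zero boundary values. The field $Y_t=x+\n U_t$ is divergence free, and we consider the weighted flux
\[
G(t)=\int_{\de E_t}|\n u|^2\,Y_t\cdot\nu .
\]
It vanishes at $t=\max u$, and also at $t=0$ because of the Neumann condition. Since $\Delta u$ is constant on $\de E_t$, the nonlinearity drops out of its derivative:
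\[
G'(t)=\int_{E_t}\Delta\Bigl(\frac{|\n U_t|^2+2U_t}{h}\Bigr),\qquad h=-\de_tU_t>0 .
\]
The numerator is Weinberger's $P$-function of the level set, the denominator is harmonic, and the integrand is a sum of squares.

On a manifold we replace $x+\n U$ by the $x$-gradient of the second order Taylor polynomial of $\varphi(\exp_x\xi)$, evaluated at $\xi=\n U$. With this choice the first order curvature errors cancel. The contracted Bianchi identity then produces $g(\n S,\n\varphi)$, and the sum of squares absorbs the remaining errors up to a term of higher order. No description of the level sets is needed. This is done in Sections \ref{s:mono} and \ref{s:main}.

The field $x+\n U$ was used by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} to prove symmetry of stationary planar Euler flows, where the sign comes from Talenti's inequality. Proving symmetry by a volume preserving motion of all level sets goes back to Brock \cite{Brock}.

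Theorems \ref{th:uniq} and \ref{th:glob} are proved in Section \ref{s:uniq}. Estimate \eqref{eq:main2} confines $\Om$ to $B_{C\e}(p_0)$, so that after rescaling it converges to finitely many unit balls. A conservation law, evaluated at order $\e^4$, shows that there is only one ball. Free boundary regularity then brings us to the setting of \cite{FM}.

\section{Preliminaries and notations}\label{s:prel}

We write $v\cdot w=g(v,w)$, identify symmetric bilinear forms with endomorphisms, and denote their inner product by a colon. For a vector field $Y$, $\n Y$ is the endomorphism $v\mapsto\n_vY$. Our curvature conventions are $R(v,w)=\n^2_{v,w}-\n^2_{w,v}$ and $\Ric(w,z)=\sum_iR(e_i,w)z\cdot e_i$. We shall use the identities
\begin{equation}\label{eq:ricci}
\dv\Ric=\tfrac12\n S,\qquad\dv(\n_\xi Y)=\tr(\n\xi\circ\n Y)+\Ric(\xi,Y)+\xi\cdot\n\dv Y .
\end{equation}

Fix $K$ and $\varphi$ as in Theorem \ref{th:main}. Until the end of the proof of that theorem, constants $C$, $C_i$, $c_i$ and those implied by $O(\cdot)$ depend only on $g$, $K$ and $\varphi$. Put
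\[
X=\n\varphi,\qquad A=\n^2\varphi,\qquad\cR(v,w,z)=R(v,w)X\cdot z .
\]
The Ricci identity reads $(\n_vA)(w,z)-(\n_wA)(v,z)=\cR(v,w,z)$.

Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $x\in K$ and $\xi\in T_x\M$ define $\cY(x,\xi)\in T_x\M$ by
\begin{equation}\label{eq:Y}
\cY(x,\xi)\cdot w=X\cdot w+A(\xi,w)+\tfrac12\chi(|\xi|/\delta_0)\,(\n_wA)(\xi,\xi).
\end{equation}
The endomorphism $\cA=\de_\xi\cY$ need not be symmetric, but $\cA=A+O(\delta_0)$. We fix $\delta_0\in(0,1)$ so small that
\begin{equation}\label{eq:ell}
|\cA|\le C,\qquad\cA v\cdot v\ge c_0|v|^2\qquad\text{for all }x,\xi,v,
\end{equation}
with $c_0>0$. Let $D_v\cY$ be the covariant derivative of $\cY$ in $x$ with $\xi$ kept parallel. The quadratic term in \eqref{eq:Y} is chosen to make $L:=D\cY-\cA$ skew-symmetric to first order in $\xi$.

\begin{Lemma}\label{lem:L}
Let $\mu=\min(|\xi|,|\xi|^2)$. For unit vectors $v,w$,
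\[
Lv\cdot w=\cR(v,w,\xi)+O(\mu).
\]
Moreover $\cY=X+A\xi+O(\mu)$.
\end{Lemma}

\begin{proof}
If $|\xi|\le\delta_0$, then
\[
D_v\cY\cdot w=A(v,w)+(\n_vA)(\xi,w)+O(|\xi|^2),\qquad\cA v\cdot w=A(v,w)+(\n_wA)(\xi,v),
\]
and we apply the Ricci identity. If $|\xi|\ge\delta_0$, both $L$ and $\cR(\cdot,\cdot,\xi)$ are $O(|\xi|)=O(\mu)$. The last claim is clear from \eqref{eq:Y}.
\end{proof}

The role of the torsion function of an open set $E\subset K$ will be played by the solution of
\begin{equation}\label{eq:aux}
\dv\cY(x,\n U)=0\quad\text{in }E,\qquad U\in H^1_0(E).
\end{equation}
Since $\Delta\varphi\ge1/C$ on $K$, the identity $\int w^2\Delta\varphi=-2\int w\,\n w\cdot X$ gives a uniform Poincar\'e inequality in $H_0^1(E)$. By \eqref{eq:ell} the operator in \eqref{eq:aux} is Lipschitz and strongly monotone. So \eqref{eq:aux} has a unique weak solution, $\|U\|_{H^1}\le C$, and the comparison principle holds. We extend $U$ by zero and write $Y=\cY(x,\n U)$.

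\begin{Lemma}\label{lem:U}
Let $E\subset K$ be open with smooth boundary.
\begin{enumerate}
\item[(i)] $U$ is smooth on $\ov E$ and positive in $E$, and $\n U\ne0$ on $\de E$.
\item[(ii)] $\int_{\de E}Y\cdot\nu=0$, and $Y\cdot\nu=X\cdot\nu-s$ on $\de E$ with $s\ge0$ and $\int_{\de E}s\le C$.
\item[(iii)] There are $\ell_0,C_1>0$ such that, if $\lambda_1(E)\ge\ell^{-2}$ and $\ell\le\ell_0$, then $U\le C_1\ell^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The equation is uniformly elliptic and in divergence form, and $\cY$ is smooth with $|\cY|+|D\cY|\le C(1+|\xi|)$. Weak solutions are therefore smooth up to the boundary \cite[Chapter 4]{LU}. With $\bar\cA=\int_0^1\cA(x,t\n U)\,dt$ we have $Y=X+\bar\cA\n U$, so that
\begin{equation}\label{eq:lin}
-\dv(\bar\cA\n U)=\Delta\varphi>0 .
\end{equation}
The maximum principle and Hopf's lemma give (i). In (ii) we take $s=|\n U|\,\bar\cA\nu\cdot\nu$, whose integral is $\int_E\Delta\varphi$.

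For (iii), fix $x_0\in E$ and let $\zeta=\exp(-\eta\dist(\cdot,x_0)/\ell)$. Testing \eqref{eq:lin} with $\zeta^2U$ gives
\[
\ell^{-2}\int\zeta^2U^2\le\int|\n(\zeta U)|^2\le C\int\zeta^2U+C\eta^2\ell^{-2}\int\zeta^2U^2 .
\]
For a fixed small $\eta$ we get $\int\zeta^2U^2\le C\ell^4\int_K\zeta^2\le C\ell^{N+4}$. The local maximum principle at the boundary \cite[Theorem 8.25]{GT} now yields
\[
U(x_0)\le C\ell^{-N/2}\|U\|_{L^2(B_\ell(x_0))}+C\ell^2\le C_1\ell^2 .\qedhere
\]
\end{proof}

\section{A monotonicity formula along level sets}\label{s:mono}

Let $E\subset K$ be open with smooth boundary. We call $v\in C^\infty(\ov E)$ \emph{admissible} if $v>0$ in $E$, if $v=0$ and $\n v\ne0$ on $\de E$, and if $v$ has finitely many critical points. For such a $v$ and $0\le t\le T:=\max v$, let $E_t=\{v>t\}$. Let $U_t$ solve \eqref{eq:aux} in $E_t$, let $Y_t=\cY(x,\n U_t)$, and define
\[
G(t)=\int_{E_t}Y_t\cdot\n|\n v|^2 .
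\]
If $t$ is a regular value, then $G(t)=\int_{\de E_t}|\n v|^2\,Y_t\cdot\nu$. By comparison, $U_t$ is nonincreasing in $t$.

\subsection{The derivative of the flux}

\begin{Lemma}\label{lem:cont}
$G$ is continuous on $[0,T]$, and $G(T)=0$.
\end{Lemma}

\begin{proof}
The level sets of $v$ have measure zero. It is therefore enough to show that $U_t\to U_{t_0}$ in $H^1_0(E)$ as $t\to t_0$.

Let $U^*$ be a weak limit along a sequence. It vanishes almost everywhere on $\{v<t_0\}$. The set $\{v=t_0\}$ is a regular level set away from finitely many points, and points have zero capacity since $N\ge2$. Hence $U^*\in H^1_0(E_{t_0})$. By \eqref{eq:ell},
\[
c_0\int_E|\n(U_t-U_{t_0})|^2\le\int_EY_t\cdot\n U_t-\int_EY_t\cdot\n U_{t_0}-\int_EY_{t_0}\cdot\n(U_t-U_{t_0}).
\]
The first integral on the right is zero. The second tends to zero, because $Y_t$ is bounded in $L^2$ and each function in $C_c^\infty(E_{t_0})$ is a test function for $U_t$ when $t$ is close to $t_0$. The third tends to $\int Y_{t_0}\cdot\n(U^*-U_{t_0})=0$.
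\end{proof}

Now let $t\in(0,T)$ be a regular value. By the implicit function theorem $U_t$ depends smoothly on $t$, up to the boundary. We drop the index $t$ and set $h=-\de_tU$ and $a=|\n v|$. Differentiating \eqref{eq:aux}, and the relation $U_t=0$ on $\{v=t\}$, we find
\begin{equation}\label{eq:h}
\dv(\cA\n h)=0\quad\text{in }E_t,\qquad h=\frac{|\n U|}{a}\quad\text{on }\de E_t .
\end{equation}
In particular $h>0$ on $\ov{E_t}$. We put
\[
\xi=\n U,\qquad W=\n^2U+g,\qquad\beta=\n\log h,\qquad Zw=Ww-(\xi\cdot w)\beta,
\]
and evaluate $\cA$, $L$ and $\mu$ at $\xi$. The chain rule gives
\begin{equation}\label{eq:nY}
\n Y=D\cY+\cA\,\n^2U=\cA W+L .
\end{equation}

\begin{Proposition}\label{prop:der}
At every regular value $t\in(0,T)$,
\[
G'(t)=2\int_{\de E_t}\Delta v\;Y\cdot\nu+2\int_{E_t}\frac Qh,
\]
where
\begin{equation}\label{eq:Q}
Q=\tr(Z^{T}\cA Z)+2U\,\cA\beta\cdot\beta+\tr(WL)-L\xi\cdot\beta+\Ric(\xi,Y).
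\end{equation}
\end{Proposition}

\begin{proof}
Let $\Sigma=\de E_t$, $\nu=-\n v/a$ and $H=\dv\nu$. Since $\de_tY=-\cA\n h$, the coarea formula and \eqref{eq:h} give
\[
G'(t)=-\int_\Sigma\bigl(2\,Y\cdot\n a+a^2\,\cA\n h\cdot\nu\bigr).
\]
We have $\Delta v=-\de_\nu a-aH$. Also $\dv_\Sigma Y=-\n_\nu Y\cdot\nu$, because $\dv Y=0$. Integrating the tangential part of $Y\cdot\n a$ by parts, we obtain
\[
\int_\Sigma Y\cdot\n a=\int_\Sigma\bigl((\de_\nu a+aH)\,Y\cdot\nu-a\dv_\Sigma Y\bigr)=\int_\Sigma\bigl(a\,\n_\nu Y\cdot\nu-\Delta v\;Y\cdot\nu\bigr).
\]
Let $P=|\xi|^2+2U$. On $\Sigma$ we have $\xi/h=-a\nu$ and $P/h^2=a^2$. Hence
\[
G'(t)=2\int_\Sigma\Delta v\;Y\cdot\nu+\int_\Sigma J\cdot\nu,\qquad J=\frac2h\,\n_\xi Y-\frac P{h^2}\,\cA\n h .
\]
Using \eqref{eq:ricci}, \eqref{eq:h}, $\dv Y=0$ and $\n P=2W\xi$, we compute
\[
\frac h2\dv J=\tr(W\n Y)+\Ric(\xi,Y)-\n_\xi Y\cdot\beta-W\xi\cdot\cA\beta+P\,\cA\beta\cdot\beta .
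\]
By \eqref{eq:nY} the right hand side equals $Q$, since
\[
\tr(Z^T\cA Z)=\tr(W\cA W)-\cA W\xi\cdot\beta-W\xi\cdot\cA\beta+|\xi|^2\,\cA\beta\cdot\beta .\qedhere
\]
\end{proof}

\subsection{The scalar curvature term}

Let
\[
\mathcal D=|W|^2+(|\xi|^2+2U)\,|\beta|^2 .
\]
In $\R^N$, with $\varphi=|x|^2/2$, this quantity vanishes when the level sets are concentric balls.

\begin{Proposition}\label{prop:key}
There are $\tau,c_1,C_2>0$ such that, at every regular value $t\in(0,T)$ with $U\le\tau$,
\begin{equation}\label{eq:key}
2\int_{E_t}\frac Qh\ge\int_{E_t}\frac1h\Bigl(c_1\mathcal D-U\,\n S\cdot X-C_2U^2\Bigr).
\end{equation}
Moreover
\begin{equation}\label{eq:mass}
\int_{E_t}\frac1h\le\int_{\de E_t}|\n v|+C\int_{E_t}\frac{\mathcal D}h .
\end{equation}
\end{Proposition}

\begin{proof}
We take $\tau\le1$, and write $F\simeq F'$ when $\int_{E_t}F/h=\int_{E_t}F'/h$. Thus $h\dv V\simeq0$ for every vector field $V$ that contains a factor $U$.

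\smallskip
\noindent\textbf{Step 1: coercivity.} Split $\beta=\beta^\parallel+\beta^\perp$ into components parallel and orthogonal to $\xi$. Since $W$ is symmetric, the skew part of $Z$ gives $|\xi||\beta^\perp|\le\sqrt2\,|Z|$. By \eqref{eq:nY} and Lemma \ref{lem:L}, $\tr(\cA W)=-\tr L=O(\mu)$. Therefore
\[
\cA\beta\cdot\xi=\tr(\cA W)-\tr(\cA Z)=O(|Z|+\mu).
\]
With \eqref{eq:ell} this bounds $|\xi||\beta^\parallel|$, and so $|\xi||\beta|+|W|\le C(|Z|+\mu)$. Consequently
\begin{equation}\label{eq:coer}
\tr(Z^T\cA Z)+2U\,\cA\beta\cdot\beta\ge c_0\bigl(|Z|^2+2U|\beta|^2\bigr)\ge c_2\mathcal D-C\mu^2
\end{equation}
for some $c_2>0$.

\smallskip
\noindent\textbf{Step 2: the curvature terms.} The tensor $\cR$ is skew in its first two arguments. So Lemma \ref{lem:L} gives
\begin{equation}\label{eq:e1}
\tr(WL)-L\xi\cdot\beta=-\cR(\xi,\beta,\xi)+O(\mu\sqrt{\mathcal D}),
\end{equation}
and likewise $\tr(\Ric\circ\n Y)=O(|W|+\mu)$. Taking $V=U\Ric(Y)/h$ and using \eqref{eq:ricci}, we get
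\begin{equation}\label{eq:e2}
\begin{split}
\Ric(\xi,Y)&\simeq-\tfrac12U\,\n S\cdot Y+U\Ric(Y,\beta)-U\tr(\Ric\circ\n Y)\\
&=-\tfrac12U\,\n S\cdot X-\tfrac12U\,\n S\cdot A\xi+U\Ric(X,\beta)+O\bigl(U\mu+U\sqrt{\mathcal D}\bigr).
\end{split}
\end{equation}
The choice $V=U^2A\n S/h$ gives
\begin{equation}\label{eq:e3}
U\,\n S\cdot A\xi\simeq O\bigl(U^2+U^2|\beta|\bigr)=O\bigl(U^2+U\sqrt{\mathcal D}\bigr).
\end{equation}

Two terms linear in $\beta$ remain, and they cancel each other. Define $V$ by $V\cdot w=-U\,\cR(w,\n h^{-1},\xi)$. The Hessian of $h^{-1}$ does not contribute to $\dv V$, by skew-symmetry. Since $\n\xi=W-g$ and $\sum_i\cR(e_i,\beta,e_i)=\Ric(X,\beta)$, we obtain
\begin{equation}\label{eq:e4}
\cR(\xi,\beta,\xi)-U\Ric(X,\beta)\simeq O\bigl(U|\beta||\xi|+U|\beta||W|\bigr)=O\bigl(U\sqrt{\mathcal D}+\sqrt U\,\mathcal D\bigr).
\end{equation}
Inserting \eqref{eq:coer}--\eqref{eq:e4} in \eqref{eq:Q} and using Young's inequality, we find
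\begin{equation}\label{eq:almost}
\int_{E_t}\frac Qh\ge\int_{E_t}\frac1h\Bigl(\bigl(\tfrac{c_2}2-C\sqrt\tau\bigr)\mathcal D-\tfrac12U\,\n S\cdot X-C(\mu^2+U^2)\Bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the term $\mu^2$.} Let $\vartheta=|\xi|^2/(1+|\xi|^2)$. Then
\[
\mu^2\le2\vartheta|\xi|^2,\qquad\vartheta^2\le\vartheta|\xi|^2,\qquad|\xi\cdot\n\vartheta|\le2\vartheta(1+|W|).
\]
The choice $V=U\vartheta\xi/h$ gives
\[
\vartheta|\xi|^2\simeq-U\bigl(\vartheta\Delta U+\xi\cdot\n\vartheta-\vartheta\,\xi\cdot\beta\bigr)\le CU\vartheta\,(1+\sqrt{\mathcal D})\le\tfrac12\vartheta|\xi|^2+CU^2(1+\mathcal D).
\]
Hence $\int\mu^2/h\le C\int(U^2+\tau^2\mathcal D)/h$. For small $\tau$, \eqref{eq:key} now follows from \eqref{eq:almost}.

\smallskip
Finally, the divergence theorem for $\xi/h$ and \eqref{eq:h} give
\[
N\int_{E_t}\frac1h=\int_{\de E_t}a+\int_{E_t}\frac{\tr W-\xi\cdot\beta}h .
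\]
Since $|\tr W-\xi\cdot\beta|\le1+C\mathcal D$ and $N\ge2$, this proves \eqref{eq:mass}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:crit}}\label{s:main}

A solution of \eqref{eq:gen} may have a large critical set, so we first approximate it.

\begin{Lemma}\label{lem:approx}
Let $u$ solve \eqref{eq:gen}. There are smooth open sets $E^j\Subset\Om$, admissible functions $v_j$ on $\ov{E^j}$, extended by zero, and numbers $t_j>0$ such that $v_j\to u$ uniformly in $\Om$ and
\[
\sup_{E^j}\bigl(|\n v_j-\n u|+|\Delta v_j+f(v_j+t_j)|\bigr)\to0,\qquad\sup_{\de E^j}\bigl||\n v_j|-c\bigr|\to0 .
\]
\end{Lemma}

\begin{proof}
The set $\{u\ge1/j\}$ is compact in $\Om$. Choose a smooth Morse function $w_j$ whose $C^2$ distance from $u$ on this set is less than $1/j$, and a regular value $t_j\in(2/j,3/j)$ of $w_j$. Let $E^j=\{u>1/j,\ w_j>t_j\}$ and $v_j=w_j-t_j$. Then $\ov{E^j}\subset\{u>1/j\}$, and $u<4/j$ outside $E^j$. The claims follow from the boundary conditions and the uniform continuity of $f$ on bounded intervals.
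\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\ell=\lambda^{-1/2}$. We have $u\in H^1_0(\Om)$, hence $\int u^2\le\ell^2\int|\n u|^2$. If $\ell$ is bounded below, both inequalities therefore hold with a large $C$. So we may assume that $\ell$ is as small as we wish, in terms of $g$, $K$ and $\varphi$.

We apply Section \ref{s:mono} to $v=v_j$, and $o(1)$ refers to $j\to\infty$ with $u$ fixed. By Lemma \ref{lem:U}(iii), $U_t\le C_1\ell^2\le\tau$ for all regular $t$. Define on $\Om$ the nonnegative functions
\[
\rho_0(x)=\int_0^{v(x)}\frac{dt}{h},\qquad\rho_1(x)=\int_0^{v(x)}\frac{U}{h}\,dt,\qquad\rho_2(x)=\int_0^{v(x)}\frac{\mathcal D}h\,dt .
\]
Since $U_t(x)$ is nonincreasing in $t$, we have $\int_0^{v(x)}hU^{-1/2}\,dt\le2\sqrt{C_1}\,\ell$. H\"older's inequality, applied to $1=(1/h)^{1/4}(U/h)^{1/4}(hU^{-1/2})^{1/2}$, gives the first of the two bounds
\begin{equation}\label{eq:holder}
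v^2\le C\ell\sqrt{\rho_0\rho_1},\qquad\rho_1\le C_1\ell^2\rho_0 .
\end{equation}

Next we use the equation and the boundary condition. By Lemma \ref{lem:U}(ii),
\[
\Bigl|\int_{\de E_t}\Delta v\;Y\cdot\nu\Bigr|=\Bigl|\int_{\de E_t}\bigl(\Delta v+f(t+t_j)\bigr)Y\cdot\nu\Bigr|\le o(1)\bigl(1+|\de E_t|\bigr),
\]
and $\int_0^T|\de E_t|\,dt=\int|\n v|$ is bounded. In the same way,
\[
|G(0)|=\Bigl|\int_{\de E^j}(a^2-c^2)\,Y\cdot\nu\Bigr|\le o(1)+C\int_{\de E^j}|a^2-c^2| .
\]
Whether $c>0$ or $c=0$, we have $|a^2-c^2|\le o(1)\,a$ on $\de E^j$. Moreover $\int_{\de E^j}a=-\int_{E^j}\Delta v$ is bounded. Hence $G(0)=o(1)$.

For fixed $j$ and small $\ell$, Propositions \ref{prop:der} and \ref{prop:key} show that $G'-\frac{c_1}2\int_{E_t}\mathcal D/h$ is bounded below by an integrable function of $t$. As $G$ is continuous, and smooth away from finitely many values, it follows that $G'$ is integrable and $\int_0^TG'=-G(0)$. It also follows that $\rho_2$ is integrable, and so are $\rho_0$ and $\rho_1$ by \eqref{eq:mass}. Let $\kappa=m+C_1C_2\ell^2$. Integrating \eqref{eq:key} and \eqref{eq:mass} in $t$, we obtain
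\begin{gather}
c_1\int_\Om\rho_2+\int_\Om(m-\n S\cdot X)\,\rho_1\le\kappa\int_\Om\rho_1+o(1),\label{eq:int}\\
\int_\Om\rho_0\le\int_\Om|\n u|^2+C\int_\Om\rho_2+o(1).\notag
\end{gather}
Since $\kappa\le C$, \eqref{eq:int} and \eqref{eq:holder} give $\int\rho_2\le C\ell^2\int\rho_0+o(1)$. For small $\ell$ we conclude that
\begin{equation}\label{eq:rho0}
\int_\Om\rho_0\le2\int_\Om|\n u|^2+o(1).
\end{equation}

If $\kappa<0$, then \eqref{eq:int} forces $\int\rho_1\to0$. By \eqref{eq:holder} and \eqref{eq:rho0} this implies $\int v_j^2\to0$, which is absurd. So $\kappa\ge0$, which is \eqref{eq:main1}. Finally, by \eqref{eq:holder}, \eqref{eq:int} and \eqref{eq:rho0},
\begin{align*}
\int_\Om(m-\n S\cdot X)^{1/2}v_j^2&\le C\ell\Bigl(\int_\Om\rho_0\Bigr)^{1/2}\Bigl(\int_\Om(m-\n S\cdot X)\,\rho_1\Bigr)^{1/2}\\
&\le C\ell^2\sqrt\kappa\int_\Om|\n u|^2+o(1).
\end{align*}
Letting $j\to\infty$ gives \eqref{eq:main2}.
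\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Let $p\in K$. In normal coordinates at $p$, consider the $2N$ functions $|x|^2\pm x^i$. On a small closed ball $B$ centered at $p$ they are all strictly convex. If $B$ is small enough, then for each $x\in B$ and $w\in T_x\M$ one of them, say $\varphi$, satisfies $w\cdot\n\varphi(x)\le-|w|/(2\sqrt N)$.

Let $\ov\Om\subset B$ and $x\in\Om$, and choose $\varphi$ for $w=\n S(x)$. Since $1/\lambda_1(\Om)\le C(\diam\Om)^2$, \eqref{eq:main1} gives
\[
-C(\diam\Om)^2\le\sup_\Om\n S\cdot\n\varphi\le-\frac{|\n S(x)|}{2\sqrt N}+C\diam\Om .
\]
The interiors of finitely many such balls cover $K$, so the estimate holds whenever $\diam\Om$ is small. Otherwise it is trivial. The last assertion of the theorem follows at once.
\end{proof}

\section{Proof of Theorems \ref{th:uniq} and \ref{th:glob}}\label{s:uniq}

In this section $\Om\subset K$ is a smooth domain, $u$ solves \eqref{eq:tor}, and $\e$ is small. Constants are independent of $\Om$ and $\e$.

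\subsection{The size of the domains}

\begin{Lemma}\label{lem:apriori}
We have
\begin{equation}\label{eq:apriori}
u\le C\e^2,\qquad|\n u|\le C\e,\qquad\frac1{\lambda_1(\Om)}\le C\e^2,\qquad\e^2|\Om|\le C\int_\Om u .
\end{equation}
Moreover there is $c_3>0$ such that
\begin{equation}\label{eq:dens}
|\Om\cap B_r(x)|\ge c_3r^N\qquad\text{for }x\in\ov\Om,\ 0<r\le c_3\e .
\end{equation}
\end{Lemma}

\begin{proof}
Let $x\in\Om$ and $d=\dist(x,\de\Om)$. Suppose first that $d\le r_0$, where $r_0$ is small and fixed. On $B=B_d(x)$, write $u$ as the torsion function of $B$ plus a nonnegative harmonic function $k$. Both vanish at a point of $\de B\cap\de\Om$. At that point, Harnack's inequality and Hopf's barrier give $d+k(x)/d\le C\e$. For small $\e$ the value $d=r_0$ is thus never attained. By continuity, $d\le C\e$ and $u\le C\e d$ throughout $\Om$. Interior estimates give $|\n u|\le C\e$. Testing the equation with a first eigenfunction gives $\lambda_1(\Om)\max u\ge1$.

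The Pohozaev identity for $X=\n\varphi$ reads
\[
\frac{\e^2}{2N^2}\int_\Om\Delta\varphi=\int_\Om\Bigl(A(\n u,\n u)+\bigl(u-\tfrac12|\n u|^2\bigr)\Delta\varphi\Bigr).
\]
Since $\int|\n u|^2=\int u$, this gives the last bound in \eqref{eq:apriori}.

Let $V(r)=|\Om\cap B_r(x)|$. Integrating the equation over $\Om\cap B_r(x)$ gives $|\de\Om\cap B_r(x)|\le NV/\e+CV'$ for almost every $r$. By the isoperimetric inequality, $V^{(N-1)/N}\le CV/\e+CV'$. If $r/\e$ is small, the first term on the right can be absorbed. Since $V>0$, integration yields \eqref{eq:dens}.
\end{proof}

\begin{Proposition}\label{prop:diam}
If \eqref{eq:conf} holds, then $\Om\subset B_{C\e}(p_0)$.
\end{Proposition}

\begin{proof}
Let $d_0=\dist(\cdot,p_0)$. By \eqref{eq:main1}, \eqref{eq:conf} and \eqref{eq:apriori}, we have $-C\e^2\le m\le0$. Hence $\Om$ meets $B_{C\e}(p_0)$, and $(m-\n S\cdot X)^{1/2}\ge\sqrt\gamma\,d_0-C\e$ on $\Om$.

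The last bound in \eqref{eq:apriori} and the Cauchy--Schwarz inequality give
\[
\e^4|\Om|\le C\e^2\int_\Om u\le C\int_\Om u^2 .
\]
Since $\int|\n u|^2=\int u$, estimate \eqref{eq:main2} becomes
\[
\int_\Om d_0\,u^2\le C\e\int_\Om u^2 .
\]
So at least half of $\int u^2$ comes from $B_{2C\e}(p_0)$. As $u\le C\e^2$, we get $\int u^2\le C\e^{N+4}$, and therefore $|\Om|\le C\e^N$. Since $\Om$ is connected, \eqref{eq:dens} then gives $\diam\Om\le C\e$.
\end{proof}

\subsection{A balancing condition for bubbles}

From now on we use the metric $\bar g=\e^{-2}g$, with curvatures $\ov{\Ric}$ and $\bar S$, and we write $u$ for $N\e^{-2}u$. Then
\[
-\Delta u=N\quad\text{in }\Om,\qquad u=0,\quad|\n u|=1\quad\text{on }\de\Om .
\]
Define
\[
W=\n^2u+\bar g,\qquad\cP=\tfrac12\bigl(|\n u|^2+2u-1\bigr),\qquad\cT=uW-\cP\,\bar g-\tfrac12u^2\,\ov{\Ric}.
\]
The equation alone gives
\begin{equation}\label{eq:P}
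\tr W=0,\qquad\dv W=\ov{\Ric}(\n u),\qquad\n\cP=W\n u,\qquad\Delta\cP=|W|^2+\ov{\Ric}(\n u,\n u).
\end{equation}
Together with \eqref{eq:ricci}, these identities yield the conservation law
\begin{equation}\label{eq:cons}
\dv\cT=-\tfrac14u^2\,\n\bar S .
\end{equation}
The boundary conditions imply that $\cT=0$ on $\de\Om$. In $\R^N$, testing \eqref{eq:cons} with $x+\n u$ gives $\int u|W|^2=0$. This is the integral form of Weinberger's argument; see \cite{MP}.

\begin{Proposition}\label{prop:bubble}
Let $p_0$ be a critical point of $S$. Consider a sequence of solutions of \eqref{eq:tor} with $\e\to0$ and $\Om\subset B_{C\e}(p_0)$. Along a subsequence, in normal coordinates for $\bar g$ at $p_0$, the rescaled functions $u$, extended by zero, converge uniformly to
\[
u_0(x)=\sum_{i=1}^k\tfrac12\bigl(1-|x-x_i|^2\bigr)^+ .
\]
Here $k\ge1$, the balls $B_1(x_i)\subset\R^N$ are disjoint, $|\Om|_{\bar g}\to k|B_1|$, and
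\begin{equation}\label{eq:balance}
\sum_{i=1}^k\n^2S(p_0)(x_i,x_i)\ge0 .
\end{equation}
\end{Proposition}

\begin{proof}
In these coordinates the domains stay in a fixed ball, on which $\bar g$ is Euclidean up to $O(\e^2)$ in every $C^l$ norm. Let $R$ and $\Ric_0$ be the curvature tensors of $g$ at $p_0$, and put $R_z(v,w)=R(v,z)z\cdot w$. Let $\varphi_q=\frac12\dist_{\bar g}(\cdot,q)^2$. On bounded sets we have the standard expansions
\begin{equation}\label{eq:exp}
\begin{gathered}
\n^2\varphi_q=\bar g-\tfrac{\e^2}3R_{x-q}+o(\e^2),\qquad\ov{\Ric}=\e^2\Ric_0+o(\e^2),\\
\n\bar S=\e^4\,\n^2S(p_0)\,x+o(\e^4).
\end{gathered}
\end{equation}
We test \eqref{eq:cons} with $\n(u+\varphi_0)$, whose covariant derivative is $W+(\n^2\varphi_0-\bar g)$. This gives
\begin{equation}\label{eq:test}
\int_\Om\Bigl(u|W|^2-\tfrac12u^2\,\ov{\Ric}:W+\cT:(\n^2\varphi_0-\bar g)\Bigr)=\frac14\int_\Om u^2\,\n\bar S\cdot\n(u+\varphi_0).
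\end{equation}

\smallskip
\noindent\textbf{Step 1: convergence to balls.} By Lemma \ref{lem:apriori}, $u$ and $|\n u|$ are bounded and $\int u\ge1/C$. Write $\cP=\cP_1+\cP_2$, where both terms vanish on $\de\Om$, $\Delta\cP_1=|W|^2$ and $\Delta\cP_2=\ov{\Ric}(\n u,\n u)$. The maximum principle and Green's formula give
\[
|\cP_2|\le C\e^2u,\qquad\cP_1\le0,\qquad N\int_\Om|\cP_1|=\int_\Om u|W|^2=:I .
\]
So \eqref{eq:test} yields $I\le C\e^2(\sqrt I+I+\e^2)$, and hence $I\le C\e^4$.

Along a subsequence, $u\to u_0\not\equiv0$ uniformly, and smoothly on compact subsets of $\{u_0>0\}$. On this set $\n^2u_0=-\mathrm{Id}$ and $|\n u_0|^2+2u_0=1$. Each of its components is therefore a unit ball, and $u_0$ has the stated form. Moreover
\[
|\Om|_{\bar g}=(N+2)\int u-2\int\cP\to k|B_1| .
\]

\smallskip
\noindent\textbf{Step 2: the terms of order $\e^2$.} Passing to a further subsequence, $\e^{-2}\sqrt u\,W$ converges weakly in $L^2$. On $\{u_0>0\}$ we write the limit as $\sqrt{u_0}\,W^*$. Fix $i$ and put $z=x-x_i$. By Step 1, $\e^{-2}\cP$ converges in $L^1$ to a function $\cP^*$ which vanishes outside the balls and solves
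\[
\Delta\cP^*=\Ric_0(z,z)\quad\text{in }B_1(x_i),\qquad\cP^*=0\quad\text{on }\de B_1(x_i).
\]
Thus $\cP^*$ is a polynomial on $B_1(x_i)$. By \eqref{eq:P}, $\tr W^*=0$ and $\n\cP^*=-W^*z$.

Consider $F=u+\varphi_{x_i}$. Locally in $B_1(x_i)$ we have $\n F\to0$, and $\e^{-2}\n^2F$ converges weakly to $H=W^*-\frac13R_z$. The Ricci identity for $F$ therefore gives $\de_aH_{bc}=\de_bH_{ac}$ in the sense of distributions. So $H=\n^2w$ for some $w$, which is real analytic because $\Delta w=-\frac13\Ric_0(z,z)$. Since $R_zz=0$,
\[
\n(w-z\cdot\n w)=-Hz=\n\cP^* .
\]
The operator $1-z\cdot\n$ multiplies homogeneous polynomials of degree $l$ by $1-l$. Hence $w$ is a polynomial, and so is $W^*$.

It follows that $\e^{-2}\cT$ converges weakly to a tensor $\cT^*$ which vanishes outside the balls and equals
\[
u_0W^*-\cP^*\,\mathrm{Id}-\tfrac12u_0^2\Ric_0
\]
on $B_1(x_i)$. This expression is a polynomial, it vanishes on $\de B_1(x_i)$, and it is divergence free by \eqref{eq:cons}.

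\smallskip
\noindent\textbf{Step 3: the terms of order $\e^4$.} Divide \eqref{eq:test} by $\e^4$. The first term is weakly lower semicontinuous and the others converge. On $B_1(x_i)$ we have $\n(u+\varphi_0)\to x_i$. Using \eqref{eq:exp} and the symmetry of $u_0$, we obtain
\[
\sum_{i=1}^k\int_{B_1(x_i)}\cT^*:\bigl(W^*-\tfrac13R_x\bigr)\le\frac14\sum_{i=1}^k\n^2S(p_0)(x_i,x_i)\int_{B_1(x_i)}u_0^2 .
\]
On $B_1(x_i)$ we have $W^*-\frac13R_x=\n^2w+\frac13(R_z-R_{x_i+z})$, and the last term is affine in $z$. An affine field of symmetric matrices $H_{ab}+H_{abc}z_c$ is the symmetrized gradient of
\[
V_a=H_{ab}z_b+\tfrac12(H_{abc}+H_{acb}-H_{bca})z_bz_c .
\]
So $W^*-\frac13R_x$ is the symmetrized gradient of a polynomial vector field. By Step 2, each integral on the left vanishes. This proves \eqref{eq:balance}.
\end{proof}

\subsection{Domains close to one ball}

We need two published results. The first is De Silva's improvement of flatness \cite[Lemma 4.1]{DeS}.

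\smallskip
\noindent\textbf{(F)} There are $\theta_0>0$ and $r\in(0,\frac14]$ with the following property. Let $w\ge0$ be continuous in $B_1\subset\R^N$, with $0\in\de\{w>0\}$. Suppose that $a_{ij}w_{ij}=F$ in $\{w>0\}$ and $|\n w|=b$ on the free boundary, and that for some $\theta\le\theta_0$ and some unit vector $e$
\[
|a_{ij}-\delta_{ij}|,\ |F|,\ |b-1|\le\theta^2,\qquad(x\cdot e-\theta)^+\le w\le(x\cdot e+\theta)^+ .
\]
Then $w(rx)/r$ satisfies the last inequalities with $\theta/2$ in place of $\theta$, and with a unit vector $e'$ such that $|e'-e|\le C\theta$.

\smallskip
The second is the finite dimensional reduction of Fall and Minlend \cite[Proposition 3.5]{FM}, which we state in our normalization. Fix an orthonormal frame near $p_0$. For $q$ near $p_0$ and small $\omega\in C^{2,\alpha}(S^{N-1})$, let $\Om(\e,q,\omega)$ be the domain bounded by the points $\exp_q^{\bar g}\bigl((1+\omega(y))y\bigr)$, $y\in S^{N-1}$.

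\smallskip
\noindent\textbf{(R)} For small $\e$ there is a unique pair $(\omega,\mathbf a)$ in a fixed neighborhood of $0$ in $C^{2,\alpha}(S^{N-1})\times\R^N$, with $\omega$ orthogonal to the linear functions, such that the solution of $-\Delta u=N$ in $\Om(\e,q,\omega)$ with zero boundary values has $|\n u|=1+\mathbf a\cdot y$ on the boundary. This pair depends smoothly on $(\e,q)$ up to $\e=0$, and it is $O(\e^2)$.

\begin{Lemma}\label{lem:a}
Let $p_0$ be a non-degenerate critical point of $S$. For small $\e$, the map $q\mapsto\mathbf a(\e,q)$ has exactly one zero in a fixed neighborhood of $p_0$ in $\M$.
\end{Lemma}

\begin{proof}
The solution in (R) satisfies \eqref{eq:cons}, with $\cT=O(\e^2)$. On the boundary, $\cT=-(\mathbf a\cdot y+O(\e^4))\,\bar g$. We test \eqref{eq:cons} with the coordinate fields of the normal coordinates at $q$, whose covariant derivatives are $O(\e^2)$. This gives
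\[
|B_1|\,\mathbf a(\e,q)=\frac{\e^3}{16}\Bigl(\int_{B_1}(1-|x|^2)^2\,dx\Bigr)\n S(q)+O(\e^4).
\]
So $\e^{-3}\mathbf a$ extends smoothly to $\e=0$, where it is a positive multiple of $\n S$. The claim follows from the implicit function theorem.
\end{proof}

The domain given by this zero is the domain $\Om_\e$ of \cite{FM}.

\begin{proof}[Proof of Theorem \ref{th:glob}]
Suppose that there are solutions $\Om\ne\Om_\e$ in $K$ along a sequence $\e\to0$. By Proposition \ref{prop:diam} we may apply Proposition \ref{prop:bubble}. Since $\n^2S(p_0)<0$, \eqref{eq:balance} forces every $x_i$ to be zero. Hence $k=1$. In the rescaled coordinates, $u\to\frac12(1-|x|^2)^+$ uniformly and $|\Om|_{\bar g}\to|B_1|$. With the density bound \eqref{eq:dens}, this gives
\[
B_{1-o(1)}\subset\Om\subset B_{1+o(1)} .
\]

Take normal coordinates for $\bar g$ at any point of $\de\Om$, and consider $u(\rho x)/\rho$ on $B_1$. Since $|\n u|$ is bounded, it solves a problem as in (F) with
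\[
|a_{ij}-\delta_{ij}|+|F|+|b-1|\le C\rho .
\]
It satisfies the flatness inequalities with $\theta=C\rho+o(1)$. For $\rho$ small and fixed, and $\e$ small, (F) can therefore be applied at all scales $\rho r^l$, with $\theta=2^{-l}\theta_0$. So the boundaries $\de\Om$ are uniformly of class $C^{1,\alpha'}$ for some $\alpha'>0$. The hodograph transform \cite{KN} and Schauder estimates give uniform bounds on all higher derivatives. Thus $\de\Om$ converges smoothly to the unit sphere.

For $q$ in a small fixed ball of the rescaled coordinates, we can now write $\Om=\Om(\e,q,\omega_q)$. Uniformly in $q$, the function $\omega_q$ converges smoothly to the one that describes the unit sphere as seen from $q$, which is $-q\cdot y+O(|q|^2)$. By Brouwer degree there are points $q\to0$ for which $\omega_q$ is orthogonal to the linear functions. For these points $\omega_q\to0$ in $C^{2,\alpha}$. The uniqueness in (R) shows that $(\omega_q,0)$ is the pair associated with $(\e,q)$. Lemma \ref{lem:a} then gives $\Om=\Om_\e$, a contradiction.
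\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
On a small closed ball $K$ centered at $p_0$, the function $\varphi=\frac12\dist_g(\cdot,p_0)^2$ is strictly convex and satisfies \eqref{eq:conf}. Let $\Om\subset B_\delta(p_0)\subset K$ carry a solution of \eqref{eq:tor}. In the metric $g$, the divergence theorem gives
\[
\frac\e N\,|\de\Om|=|\Om|\le C\int_\Om\Delta\varphi\le C\delta\,|\de\Om| .
\]
Hence $\e\le C\delta$, and Theorem \ref{th:glob} applies when $\delta$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Andrade and A. Freitas, Torsional rigidity and spherical deficit for a Dirichlet problem on Riemannian manifolds. Preprint, arXiv:2605.30088.

\bibitem{BNST} B. Brandolini, C. Nitsch, P. Salani and C. Trombetti, On the stability of the Serrin problem. J. Differential Equations 245 (2008), 1566--1583.

\bibitem{Brock} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems. Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

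\bibitem{BM} A. Butscher and R. Mazzeo, CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 653--706.

\bibitem{CV} G. Ciraolo and L. Vezzoni, On Serrin's overdetermined problem in space forms. Manuscripta Math. 159 (2019), 445--452.

\bibitem{DS} E. Delay and P. Sicbaldi, Extremal domains for the first eigenvalue in a general compact Riemannian manifold. Discrete Contin. Dyn. Syst. 35 (2015), 5799--5825.

\bibitem{DeS} D. De Silva, Free boundary regularity for a problem with right hand side. Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{DEP} M. Dom\'inguez-V\'azquez, A. Enciso and D. Peralta-Salas, Solutions to the overdetermined boundary problem for semilinear equations with position-dependent nonlinearities. Adv. Math. 351 (2019), 718--760.

\bibitem{FM} M. M. Fall and I. A. Minlend, Serrin's over-determined problem on Riemannian manifolds. Adv. Calc. Var. 8 (2015), 371--400. Numbering as in arXiv:1406.0065.

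\bibitem{FR} A. Farina and A. Roncoroni, Serrin's type problems in warped product manifolds. Commun. Contemp. Math. 24 (2022); arXiv:1912.09824.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order. Second edition, Springer, 1983.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations. Duke Math. J. 170 (2021), 2957--3038.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{KP} S. Kumaresan and J. Prajapat, Serrin's result for hyperbolic space and sphere. Duke Math. J. 91 (1998), 17--28.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, Linear and Quasilinear Elliptic Equations. Academic Press, 1968.

\bibitem{Laurain} P. Laurain, Concentration of CMC surfaces in a 3-manifold. Int. Math. Res. Not. IMRN 2012, no. 24, 5585--5649.

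\bibitem{MP} R. Magnanini and G. Poggesi, Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities. Indiana Univ. Math. J. 69 (2020), 1181--1205.

\bibitem{PS} F. Pacard and P. Sicbaldi, Extremal domains for the first eigenvalue of the Laplace--Beltrami operator. Ann. Inst. Fourier (Grenoble) 59 (2009), 515--542.

\bibitem{PX} F. Pacard and X. Xu, Constant mean curvature spheres in Riemannian manifolds. Manuscripta Math. 128 (2009), 275--295.

\bibitem{Serrin} J. Serrin, A symmetry problem in potential theory. Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Sun} T. Sun, A note on constant geodesic curvature curves on surfaces. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1569--1584.

\bibitem{Wein} H. F. Weinberger, Remark on the preceding paper of Serrin. Arch. Rational Mech. Anal. 43 (1971), 319--320.

\bibitem{Ye} R. Ye, Foliation by constant mean curvature spheres. Pacific J. Math. 147 (1991), 381--396.

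\end{thebibliography}
\end{document}
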